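\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title[The threshold for field concentration]{The sharp threshold for field concentration between inclusions of finite nonlinear conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two nearly touching inclusions of finite conductivity in $\bR^n$, where the matrix and the inclusions obey power laws with exponents $p$ and $q$. For linear materials, the gradient of solutions is known to be bounded independently of the distance $\varepsilon$ between the inclusions. We show that this can fail when $p\ne q$, and we determine exactly when. In the class of $C^{1,\gamma}$ inclusions, and more generally for contact of order $1+\gamma$, a bound independent of $\varepsilon$ holds if and only if
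\[
\max\Big\{p-q,\frac{q-p}{p-1}\Big\}\le\gamma\max\Big\{1,\frac{q-1}{n-1}\Big\}.
\]
Outside this range the gradient stays bounded under weak applied fields, while a strong uniform field can make it blow up at least like a power of $1/\varepsilon$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

The electric field in a composite can be far stronger in the thin gap between two neighboring inclusions than elsewhere. A basic question about this field concentration is to decide for which materials and shapes the field stays bounded as the gap closes. The question goes back to the computations in \cite{BASL}; see the surveys \cite{DY,Kang}.

We begin with the model. Let $n\ge2$, and let $\Omega\subset\bR^n$ be a bounded smooth domain that contains the closures of two inclusions $\cD_1,\cD_2$ at a small positive distance from each other. Put $\widetilde\Omega=\Omega\setminus\overline{\cD_1\cup\cD_2}$. Given $p,q\in(1,\infty)$ and $k_1,k_2>0$, the voltage potential $u$ solves
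\begin{equation}\label{eq}
\begin{cases}
-\dv A(x,Du)=0&\text{in }\Omega,\\
u=\varphi&\text{on }\partial\Omega,
\end{cases}
\qquad
A(x,\xi)=\begin{cases}|\xi|^{p-2}\xi&\text{in }\widetilde\Omega,\\ k_i|\xi|^{q-2}\xi&\text{in }\cD_i.\end{cases}
\end{equation}

For linear materials ($p=q=2$), Bonnetier--Vogelius \cite{BV}, Li--Vogelius \cite{LV}, and Li--Nirenberg \cite{LN} showed that no concentration occurs. Blow-up has therefore been studied mainly for the extreme values $k_i=\infty$ and $k_i=0$. For strictly convex inclusions the optimal rates are in \cite{AKL,BLY} when $k_i=\infty$ and in \cite{AKL,DLY} when $k_i=0$. A power-law matrix is treated in \cite{GN,DYZ2} and \cite{DYZ1}, respectively. Flatness can remove the blow-up. This was shown for perfect conductors in \cite{CLX,DX}, and by Dong, Yang, and Zhu \cite{DYZ3} for axisymmetric insulators and boundary data with finitely many spherical modes; see also \cite{Ma}.

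Less is known for nonlinear laws with finite conductivities. Gradient estimates for laminates with a single growth exponent are given in \cite{Kim}, and Lipschitz estimates for nonlinearly elastic composites under small strains in \cite{NS}. For two different exponents, Acerbi and Fusco \cite{AF} proved H\"older continuity across one interface, Zhikov \cite{Zh} found singular behavior at the corner of a checkerboard, and field fluctuations in homogenization were studied in \cite{JL}.

In this paper we answer the boundedness question for \eqref{eq} with $p\ne q$. At field strength $G$, the ratio of the conductivities of $\cD_i$ and of the matrix is $k_iG^{q-p}$. A strong field thus makes the inclusions resemble perfect conductors if $q>p$ and insulators if $q<p$, and this amplifies the field further. We determine when this feedback leads to blow-up.

Write $x=(x',x_n)$, and let $B_r$ and $B_r'$ denote balls in $\bR^n$ and $\bR^{n-1}$. We assume that in $B_1\subset\Omega$ the inclusions $\cD_1$ and $\cD_2$ are the regions above $\Gamma_+$ and below $\Gamma_-$, where
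\[
\Gamma_+=\{x_n=\varepsilon/2+h_1(x')\},\qquad\Gamma_-=\{x_n=-\varepsilon/2+h_2(x')\},
\]
$\varepsilon\in(0,1)$, and $h_1\ge h_2$. We suppose that for some $\beta\in(0,1]$, $\gamma>0$, and $K\ge1$,
\begin{equation}\label{H1}
\|h_i\|_{C^{1,\beta}(\bR^{n-1})}\le K,\qquad K^{-1}\le k_i\le K,
\end{equation}
and that the width $\delta=\varepsilon+h_1-h_2$ of the gap satisfies
\begin{equation}\label{H2}
\delta(x')\le K\big(\delta(y')+|x'-y'|^{1+\gamma}\big)\quad\text{for }x',y'\in B_1'.
\end{equation}
No convexity or symmetry is assumed. Condition \eqref{H2} is automatic for $\gamma=\beta$, with a larger $K$, because $\delta(y'+z')+\delta(y'-z')\le2\delta(y')+C|z'|^{1+\beta}$. It also holds when $h_1-h_2$ is comparable to $\dist(x',\Sigma)^{1+\gamma}$ for a closed set $\Sigma$, which covers partially flat inclusions. Set
\[
m:=\max\Big\{p-q,\ \frac{q-p}{p-1}\Big\}.
\]

\begin{theorem}\label{thm1}
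Assume \eqref{H1}, \eqref{H2}, and
\begin{equation}\label{thr}
m\le\gamma\max\Big\{1,\frac{q-1}{n-1}\Big\}.
\end{equation}
If $u$ is a weak solution of $\dv A(x,Du)=0$ in $B_1$ with $\osc_{B_1}u\le M$, then
\begin{equation}\label{main}
\|Du\|_{L^\infty(B_{1/2})}\le C,
\end{equation}
where $C$ depends only on $n,p,q,\beta,\gamma,K$, and $M$. Without \eqref{thr}, the estimate still holds if $M\le M_0$, where $M_0>0$ depends only on $n,p,q,\beta,\gamma$, and $K$.
\end{theorem}

Condition \eqref{thr} is necessary, in every dimension and for every $\gamma$.

\begin{theorem}\label{thm2}
Let $n\ge2$, $\gamma>0$, and $k_1=k_2>0$, and suppose that \eqref{thr} fails. Let $j=n$ if $q>p$ and $j=1$ if $p>q$. Then there are a ball $\Omega$, inclusions at distance $\varepsilon$ satisfying \eqref{H1} and \eqref{H2} with $\beta=\min\{\gamma,1\}$ and $K$ independent of $\varepsilon$, and constants $T_0,\sigma>0$ with the following property. For each $T\ge T_0$, the solution of \eqref{eq} with $\varphi=Tx_j$ satisfies
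\[
\|Du\|_{L^\infty(B_{1/2})}\ge\varepsilon^{-\sigma}\quad\text{for all sufficiently small }\varepsilon.
\]
If $\gamma=1$, and either $q>p$ or $n=2$, the inclusions can be taken to be two equal balls.
\end{theorem}

\begin{remark}
Consider the class of $C^{1,1}$ inclusions, so that $\gamma=1$. For a linear matrix ($p=2$), the gradient is bounded for every $q$ when $n=2$, and exactly for $q\le3$ when $n\ge3$. For linear inclusions ($q=2$), the range is $3/2\le p\le3$ in all dimensions. When \eqref{thr} fails, the same composite has a bounded field for small $T$ and an unbounded one for large $T$. This cannot happen for a homogeneous law.
\end{remark}

\begin{remark}
For $p>q$ and $n\ge3$, the inclusions in our example are not strictly convex. In that case we do not determine the threshold within the smaller class of strictly convex inclusions. We also do not determine the best $\sigma$.
\end{remark}

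\subsection{Difficulties and strategy}
The effective contrast $G^{q-p}$ depends on the quantity to be estimated, so the constants must not depend on it. In Section \ref{sec3} we prove a Lipschitz estimate at one interface that is uniform in the contrast. We use the doubling of variables of Ishii and Lions \cite{IL} in the tangential directions, Bernstein's method, and Caffarelli's perturbation scheme \cite{Caf}.

At scale $r$ near a contact point, the gap has relative thickness at most $Cr^\gamma$. Its tangential conductance is then of relative size $r^\gamma G^{p-q}$, and its transverse resistance is of relative size $r^\gamma G^{(q-p)/(p-1)}$. In Section \ref{sec4} we show that once $r^\gamma G^m$ is small at one scale, the field grows at most by a constant factor at smaller scales. To find such a scale, we show that each bad scale uses up a fixed amount of either the oscillation of $u$ or the current through one level set. These alternatives give the two terms on the right of \eqref{thr}, including equality. In Section \ref{sec5} we prove Theorem \ref{thm2} by constructing singular subsolutions.

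\section{Preliminary}

All laws below have the form $A(x,\xi)=k(x)|\xi|^{P(x)-2}\xi$, where $k>0$ and $P\in\{p,q\}$ are constant in each phase and the interfaces are disjoint. A \emph{solution} is a function $u\in W^{1,1}$ of finite energy $\int k|Du|^P$ such that $\int A(x,Du)\cdot D\phi=0$ for all $\phi\in W^{1,1}_0$ of finite energy. The Dirichlet problem is uniquely solved by minimizing $\int k|Du|^P/P$, and the comparison principle holds. If $u$ is a solution, $O$ is a rotation, and $r,G>0$, then
\begin{equation}\label{scale}
\pm\frac{u(x_0+rOx)-t}{rG}
\end{equation}
is a solution for the rescaled phases, with $k$ replaced by $kG^{P-q}$. For a cutoff function $\zeta$ we have the Caccioppoli inequality
\begin{equation}\label{cacc}
\int\zeta^{p+q}k|D(u-t)_+|^P\le C(p,q)\int k\big((u-t)_+|D\zeta|\big)^P.
\end{equation}
If $P$ is constant, $S\subset B_1$, $L\ge1$, and $\int_S(|\xi|^P+|\bar\xi|^P)\le L$, then the usual monotonicity inequality and H\"older's inequality give
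\begin{equation}\label{mono}
\int_S|\xi-\bar\xi|\le CL\Big(\int_S\big(|\xi|^{P-2}\xi-|\bar\xi|^{P-2}\bar\xi\big)\cdot(\xi-\bar\xi)\Big)^{1/\max\{P,2\}}.
\end{equation}
Within one phase we freely use Harnack's inequality, the local maximum principle, and the estimate $|Du(x)|\le Cr^{-1}\osc_{B_r(x)}u$ for $P$-harmonic functions.

Let $\cM^\pm$ be the Pucci operators with ellipticity constants $\min\{1,p-1,q-1\}$ and $\max\{1,p-1,q-1\}$. A $C^2$ function $\psi$ is $P$-subharmonic if $\cM^-(D^2\psi)\ge0$. It is also $P$-subharmonic if $D\psi\neq0$ and
\[
\Delta_P^N\psi:=\Delta\psi+(P-2)|D\psi|^{-2}D_i\psi D_j\psi D_{ij}\psi\ge0.
\]
Suppose that a continuous function $\psi$ is $C^1$ up to an interface from each side and is a subsolution on each side. Then it is a subsolution across the interface if the flux $A(x,D\psi)\cdot\nu$ does not decrease when the interface is crossed in the direction of its normal $\nu$.

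For linear uniformly elliptic equations $a^{ij}D_{ij}w=0$ we use the weak Harnack inequality and the interior and boundary H\"older estimates of \cite[Chapter 9]{GT}. We also use Krylov's boundary estimate in the following form \cite{SS}: if $w$ is continuous on a closed half-ball, is affine on its flat part, and satisfies $\cM^-(D^2w)\le0\le\cM^+(D^2w)$ in the viscosity sense, then $w$ is differentiable at the center.

We write $\Pi=\{x_n=0\}$, $B_r^\pm=B_r\cap\{\pm x_n>0\}$, and $D'=D_{x'}$. Positive constants $C$, $c$, $\sigma$ may change from line to line, also when they occur as exponents.

\section{The case when there is a single interface}\label{sec3}

In this section the law is $k_\pm|\xi|^{p_\pm-2}\xi$ in $\{\pm(x_n-h(x'))>0\}$, where $p_\pm\in\{p,q\}$ and $k_\pm>0$ are arbitrary. \emph{No constant depends on $k_\pm$.} We take $\|h\|_{C^{1,\beta}}$ to be the largest of $\sup|h|$, $\sup|Dh|$, and $[Dh]_\beta$. A bounded solution with $h=0$, for any such law, is called a \emph{flat solution}.

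\begin{lemma}\label{cross}
There are $\theta_0,\rho_0>0$ such that the following holds if $\|h\|_{C^{1,\beta}(B_1')}\le\theta_0$. If $u\ge0$ is a solution in $B_1$ and $u(e_n/2)\ge s>0$, then
\[
u\ge c\bar s\quad\text{in }B_{\rho_0},\qquad\bar s:=\min\big\{s,(k_+s^{p_+-1}/k_-)^{1/(p_--1)}\big\}.
\]
Moreover, every bounded solution satisfies $[u]_{C^\sigma(B_{3/4})}\le C\osc_{B_1}u$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the graph of $h$. Whitney's extension theorem \cite[Chapter VI]{St} gives a $C^1$ function $d$, smooth off $\Gamma$, with $d=0$ on $\Gamma$, $\|d-x_n\|_{C^1}\le C\theta_0$, and $|D^2d|\le C\theta_0|d|^{\beta-1}$. For $\eta\le1/16$ put $t=d_+/\eta$, $U=\{|x'|<1/2,\ |x_n|<1/2,\ d<\eta\}$, and
\[
\psi_0=|x-e_n/8|^{-N}-7^N,\qquad\psi_1=t+t^{1+\beta}-128(|x'|-1/4)_+^3.
\]
For large $N$ we have $\cM^-(D^2\psi_0)\ge0$ in $U$. For $0<t<1$,
\[
\cM^-(D^2\psi_1)\ge(c-C\theta_0)\eta^{-2}t^{\beta-1}-C>0
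\]
if $\eta$ and then $\theta_0$ are small. By Harnack's inequality, $u\ge4c_1s$ on $\partial U\cap\{d=\eta\}$.

Let $\psi=c_1s\psi_1+c_2\bar s\psi_0$ with $c_2$ small. Then $\psi<u$ on $\partial U\cap\{d=\eta\}$, and $\psi<0$ on the rest of $\partial U$. The set $\{\psi>0,\ d\le0\}$ lies in $\{|x'|<1/7\}$, where the cubic term vanishes. On $\Gamma\cap\{\psi>0\}$, the upward flux of $\psi$ is at least $ck_+s^{p_+-1}$ from above and at most $Ck_-(c_2\bar s)^{p_--1}$ from below. So $\psi$ is a subsolution in $U\cap\{\psi>0\}$ for small $c_2$, and $u\ge\psi$ there. Since $\psi_0(0)>0$, this proves the first claim.

If $0\le u\le1$, we reflect so that $k_+\ge k_-$, and apply the first claim with $s=1/2$ to $u$ or $1-u$. This gives $\osc_{B_{\rho_0}}u\le1-c$. Iteration with \eqref{scale} and the interior estimates yield the second claim.
\end{proof}

Let $\cL$ be the space of continuous functions that are affine on each side of $\Pi$, and set
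\[
E(v,r)=r^{-1}\min_{\ell\in\cL}\|v-\ell\|_{L^\infty(B_r)}.
\]

\begin{proposition}\label{flat}
There is $\alpha>0$ such that every flat solution $v$ in $B_1$ satisfies $E(v,r)\le Cr^\alpha E(v,1)$ for $0<r<1$.
\end{proposition}

\begin{proof}
We first treat solutions for the regularized laws
\[
A_\pm(\xi)=k_\pm\Big(\frac{1+l|\xi|^2}{l+|\xi|^2}\Big)^{(p_\pm-2)/2}\xi,\qquad l>1,
\]
which are smooth and uniformly elliptic. Such a solution $v$ is smooth off $\Pi$ and $C^2$ up to $\Pi$ from each side. Indeed, difference quotients and the De Giorgi--Nash theorem show that $D'v$ is H\"older continuous, so $v$ is piecewise $C^{1,\sigma}$ by the boundary regularity for the Dirichlet problem \cite{Lie}. Then $D'v$ solves a linear equation with piecewise H\"older coefficients and is piecewise $C^1$ \cite{LV}, and the equation determines $D_{nn}v$.

A computation shows that $D_\xi A_\pm(\xi)$ is a positive multiple of a symmetric matrix $a_\pm(\xi)$ whose eigenvalues lie between $1$ and $p_\pm-1$ and which satisfies $|D_\xi a_\pm|\le C/|\xi|$. We have
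\begin{equation}\label{tr}
a_\pm^{ij}(Dv)D_{ij}v=0\ \text{ off }\Pi,\qquad A^n_+(Dv^+)=A^n_-(Dv^-)\ \text{ on }\Pi.
\end{equation}
Only these properties will be used, and they are invariant under scaling. There is $C_0$ such that $a_\pm^{nj}(\xi)\zeta_j$, and hence $A_\pm^n(\xi+\zeta)-A_\pm^n(\xi)$, has the sign of $\zeta_n$ whenever $|\zeta_n|>C_0|\zeta'|$. We say that a continuous, piecewise $C^1$ function $\psi$ has a \emph{ridge} if $\mp D_n\psi^\pm>C_0|D'\psi|$ on $\Pi$.

\emph{Step 1. For $\ell\in\cL$ and $z=D'\ell$,}
\begin{equation}\label{tang}
\sup_{B_{r/2}}|D'v-z|\le Cr^{-1}\|v-\ell\|_{L^\infty(B_r)}.
\end{equation}
We claim that if $|v-\ell|\le e$ and $|D'v-z|\le R$ in a ball $B_1(x_0)$, with $e>0$, then
\begin{equation}\label{tang2}
|D'v(x_0)-z|\le C(e+\sqrt{eR}).
\end{equation}
By scaling, this implies that $S=\sup_{B_r}(r-|x|)|D'v-z|$ satisfies $S\le C(e+\sqrt{eS})$ with $e=\|v-\ell\|_{L^\infty(B_r)}$. After decreasing $r$ slightly to make $S$ finite, we get \eqref{tang}.

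To prove \eqref{tang2}, define for $|x-x_0|\le3/4$ and $|y'|\le1/4$
\[
W(x,y')=v(x'+y',x_n)-v(x)-z\cdot y'\le\min\{2e,R|y'|\}.
\]
Let $\kappa(t)=(\eta-|t|)_+^3/(3\eta^2)$ with $\eta=1/(2C_0+4)$. For $\iota\in(0,e)$ put
\[
\psi(x)=128e\big(|x-x_0|-\tfrac12+(C_0+2)\kappa(x_n)\big)_+^3+\iota\kappa(x_n).
\]
The first term vanishes near $x_0$. The function $\psi$ has a ridge, $\psi\ge2e$ when $|x-x_0|=3/4$, and off $\Pi$ we have $|D\psi|^2\le Ce\psi$ and $|D^2\psi|\le Ce$. Let $L_0$ be a large multiple of $e+\sqrt{eR}$, and choose $L\in\{L_0,8L_0\}$ so that $L\le|z|/2$ or $L\ge4|z|$.

Suppose that $W-L(|y'|-|y'|^2)-\psi$ has a positive maximum at $(x,y')$. This point is interior, $y'\ne0$, and $\psi(x)\le R|y'|$. Put $X=(x'+y',x_n)$. If $x_n=0$, the vectors $\zeta^\pm=Dv^\pm(X)-Dv^\pm(x)$ have tangential part $D'\psi$ and satisfy $\pm\zeta_n^\pm\le\pm D_n\psi^\pm$. Thus $A_+^n(Dv^+)$ is smaller at $X$ than at $x$, while $A^n_-(Dv^-)$ is larger. This contradicts \eqref{tr}, so $x_n\ne0$.

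Now $Dv(X)-Dv(x)=D\psi$, and $|Dv(X)|\ge L/4$ by the choice of $L$. Hence the values of the matrix $b=a(Dv)/a^{nn}(Dv)$ at $X$ and $x$ differ by at most $C|D\psi|/L$. Let $e_*=(y'/|y'|,0)$. For a small $c$, write $b-c\,e_*\otimes e_*=QQ^T$ with $Q$ upper triangular with positive diagonal. The last row of $Q$ is $e_n^T$, and $|Q(X)-Q(x)|\le C|D\psi|/L$. We may move $X$ and $x$ in any two directions with equal $n$-th components. We add the second order conditions for the pairs $(Q(X)e_i,Q(x)e_i)$, $1\le i\le n$, and $(\sqrt c\,e_*,-\sqrt c\,e_*)$. The terms containing $D^2v$ vanish by \eqref{tr}, and we obtain
\[
0\le-8cL+\frac{CL}{|y'|}\frac{|D\psi|^2}{L^2}+Ce\le-8cL+\frac{CeR}{L}+Ce<0.
\]
So the maximum is not positive. Letting $\iota\to0$ gives $W(x_0,y')\le L|y'|$, and \eqref{tang2} follows.

\emph{Step 2. For every $z\in\bR^{n-1}$ there is $\ell\in\cL$ with $D'\ell=z$ and}
\begin{equation}\label{conv}
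\|v-\ell\|_{L^\infty(B_{r/2})}\le Cr\sup_{B_r}|D'v-z|.
\end{equation}
By scaling, let $r=2$ and $|D'v-z|\le1$. Choose $\ell$ equal to $v$ at $0$ and $\pm e_n$. In $B_1'\times(0,1)$, the functions $\pm(v-\ell)-2|x'|^2-Cx_n(1-x_n)$ are strict subsolutions of the linear equation in \eqref{tr}. They are smaller on the lateral boundary than on the axis at the same height. So their maxima are attained on the top or the bottom, and are at most $1$. The lower half is the same.

\emph{Step 3. There is $r_*>0$ such that $E(v,r)\le E(v,1)/2$ for some $r\in[r_*,1/2]$.}
Otherwise there are solutions $v_j$ with $E(v_j,1)=1$ and $E(v_j,r)>1/2$ for $r\in[1/j,1/2]$. By \eqref{tang}, $|D'v_j-z_j|\le C_1$ in $B_{1/2}$ for some $z_j$. If $|z_j|<2C_1$, we replace $z_j$ by $0$. In either case
\begin{equation}\label{nondeg}
|D'v_j-z_j|\le\min\{3C_1,|Dv_j|\}\quad\text{in }B_{1/2}.
\end{equation}
By \eqref{conv}, $R_j(r):=\sup_{B_r}|D'v_j-z_j|\ge c$ for $r\in[2/j,1/2]$. Fix a small $\eta\in(0,1/4)$. By the pigeonhole principle there are $r_j\in[j^{-1/2},1/2]$ with $R_j(\eta r_j)/R_j(r_j)\to1$. We rescale so that $r_j=1$ and $R_j(1)=1$. Then $R_j(\eta)\to1$, and
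\begin{equation}\label{low}
\liminf_{j\to\infty}E(v_j,r)\ge1/(6C_1)\quad\text{for every }r\in(0,1).
\end{equation}

Omitting $j$, set $T=|D'v-z|^2\le1$. Off $\Pi$, differentiation of \eqref{tr} gives
\[
a^{ik}D_{ik}T=2\sum_{s<n}a^{ik}D_{si}v\,D_{sk}v-D_{\xi_s}a^{ik}\,D_{ik}v\,D_sT.
\]
We have $|D^2v|\le C|DD'v|$ by \eqref{tr}, and $|D_\xi a|\le CT^{-1/2}$ by \eqref{nondeg}. So both $a^{ik}D_{ik}T$ and $D_i(a^{ik}D_kT)$ are at least $c|D^2v|^2-C|DT|^2/T$ where $T>0$. For a large $N$, the function $g=1-T^N\ge0$ therefore satisfies
\begin{equation}\label{bern}
a^{ik}D_{ik}g\le0,\qquad D_i(a^{ik}D_kg)\le-cT^{N-1}|D^2v|^2\quad\text{off }\Pi.
\end{equation}
Tangential differentiation of the interface condition shows that $a_+^{nk}D_kg^+$ and $a_-^{nk}D_kg^-$ have the same sign. So a function with a ridge cannot touch $-g$ from above on $\Pi$.

Let $s$ be the minimum of $g$ on $\{|x'|\le1/2,\ |x_n|=\eta\}$, and let
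\[
\psi=\frac12+\frac{|x_n|}{4\eta}+\frac{x_n^2}{4\eta^2}-4|x'|^2.
\]
For small $\eta$, $\cM^-(D^2\psi)>0$ off $\Pi$ and $-\psi$ has a ridge. Hence $g\ge s\psi$ in $B'_{1/2}\times(-\eta,\eta)$, and $s\le4\inf_{B_\eta}g\to0$. By the weak Harnack inequality, along a subsequence $g_j\to0$ in measure on one half-ball, say $B_1^+$.

Testing the second inequality in \eqref{bern} with $\zeta^2(g+\iota)^{-1/2}$, where $\zeta\in C_c^\infty(B_1^+)$, and letting $\iota\to0$, we get
\[
\int\zeta^2T^{N-1}|D^2v|^2\le C\int g^{1/2}|D\zeta|^2\to0.
\]
Thus the gradient of $T^{N/2}(D'v-z)$ tends to zero in $L^2_{\rm loc}(B_1^+)$. Since $T\to1$ in measure, a subsequence of $D'v_j-z_j$ converges in measure on $B_1^+$ to a constant.

Take $\ell_j$ from Step 2. The functions $v_j-\ell_j$ are bounded in $B_{1/2}$ and $1$-Lipschitz on $\Pi$. By the H\"older estimates on each side, a subsequence converges uniformly in $B_{1/4}$ to a function $w$ that satisfies the Pucci inequalities off $\Pi$. As $D'w$ is constant in $B^+_{1/4}$, $w$ is affine on $\Pi$. Krylov's estimate on both sides gives $E(w,r)\to0$ as $r\to0$, contradicting \eqref{low}.

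\emph{Step 4.} Iterating Step 3 proves the proposition for the regularized laws, uniformly in $l$. Now let $v$ be a flat solution. It is continuous by Lemma \ref{cross}. By the comparison principle it is a uniform limit in $B_{3/4}$ of solutions with smooth boundary values, so we may assume that its values on $\partial B_{3/4}$ are smooth.

Let $v_l$ be the regularized solutions with these boundary values. The regularized energy densities are convex, converge locally uniformly, and are bounded below by $c|\xi|^{\min\{p,q,2\}}-C$ uniformly in $l$ (here $c,C$ may depend on $k_\pm$). Lipschitz competitors are dense in energy. Indeed, if $p_+\ge p_-$, a function of finite energy with zero boundary values is the even extension of its upper half plus an element of $W^{1,p_-}_0(B_{3/4}^-)$, and the other case is symmetric. By lower semicontinuity and uniqueness of minimizers, $v_l\to v$ in $L^1$. The convergence is locally uniform by Step 1 and the H\"older estimates, so the estimate passes to the limit.
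\end{proof}

\begin{lemma}\label{iter}
There are $\rho\in(0,1/4)$ and $C_*\ge1$ with the following property. Let $r_i=\rho^ir_0$, let $u$ be bounded in $B_{r_0}$, and put $G(r)=r^{-1}\osc_{B_r}u$. Suppose that for each $0\le i<J$ there is a flat solution $v_i$ in $B_{r_i/4}$ with $|u-v_i|\le\eta_ir_i$. Then
\[
G(r_J)\le C_*\Big(G(r_0)+\sum_{i<J}\eta_i\Big).
\]
\end{lemma}

\begin{proof}
Proposition \ref{flat} gives $E(u,r_{i+1})\le C\rho^\alpha E(u,r_i)+C\rho^{-1}\eta_i$. Fix $\rho$ with $C\rho^\alpha\le1/2$. Then $\sum_{i\le J}E(u,r_i)\le C(G(r_0)+\sum\eta_i)$. The best approximations $\ell_i\in\cL$ satisfy $|D\ell_0|\le CG(r_0)$ and $|D\ell_{i+1}-D\ell_i|\le CE(u,r_i)$. Summing these bounds proves the lemma.
\end{proof}

Taking $\eta_i=0$ and using the interior gradient estimate, we see that flat solutions satisfy, in any ball,
\begin{equation}\label{flatlip}
\|Dv\|_{L^\infty(B_{r/2}(x))}\le Cr^{-1}\osc_{B_r(x)}v.
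\end{equation}

\begin{lemma}\label{repl}
Let $\sigma,t\in(0,1/4)$, and suppose that $|u(x)-u(y)|\le C(|x-y|+t)^{4\sigma}$ in $B_2$. For every law with $h=0$ there is a solution $v$ in $B_1$ such that
\[
|Dv|\le C/t\ \text{ in }B_{1-t},\qquad|u-v|\le s_0:=Ct^\sigma\ \text{ in }B_1\setminus B_{1-t}.
\]
If $U$ is $B_1$ or $B_1^\pm$ and $\int_U(u-v-s)_+\le t^{n+1}$, then $u-v\le s+Ct^\sigma$ in $U$. The same holds for $v-u$.
\end{lemma}

\begin{proof}
Let $g$ be the mollification of $u$ at scale $t$, so that $[g]_{C^{4\sigma}(B_1)}\le C$ and $|g-u|\le Ct^{4\sigma}$. Let $v$ be the solution with boundary values $g$. Take $y\in\partial B_1$ and $s\in(0,1)$ with $y_n=0$ or $|y_n|\ge s$. For large $N$, the function $1-s^N|x-(1+s)y|^{-N}$ is a supersolution in $B_1\cap B_s(y)$; when $y_n=0$, both of its fluxes vanish on $\Pi$. By comparison,
\[
|v(x)-g(y)|\le Cs^{4\sigma}+C|x-y|/s.
\]
Let $d=1-|x|$ be small and $y=x/|x|$. If $|y_n|\ge\sqrt d$, take $s=\sqrt d$. Otherwise move $y$ by at most $2\sqrt d$ into $\Pi$ and take $s=d^{1/4}$. This gives $|v-g|\le Cd^\sigma$, and then $|Dv|\le Cd^{\sigma-1}$ by \eqref{flatlip}. In particular $[v]_{C^\sigma(B_1)}\le C$. The last claim follows by averaging over $U\cap B_t(x)$.
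\end{proof}

\begin{proposition}\label{lip}
If $\|h\|_{C^{1,\beta}}\le K+1$ and $u$ is a bounded solution in $B_r(x)$ with $r\le1$, then $\|Du\|_{L^\infty(B_{r/2}(x))}\le Cr^{-1}\osc_{B_r(x)}u$.
\end{proposition}

\begin{proof}
We first show that if $\|h\|_{C^{1,\beta}(B_4')}\le\tau$ is small and $\osc_{B_4}u\le1$, then $|u-v|\le C\tau^c$ in $B_1$ for some flat solution $v$.

Let $A_0$ be the law with the same $k_\pm,p_\pm$ and $h=0$. By Lemma \ref{cross}, $\tilde u(x)=u(x',x_n+h(x'))$ is uniformly H\"older continuous in $B_2$, and $|\tilde u-u|\le C\tau^c$. It solves $\dv\tilde A(x,D\tilde u)=0$ with $|\tilde A-A_0|\le C\tau k_\pm|\xi|^{p_\pm-1}$. Apply Lemma \ref{repl} to $\tilde u$ and $A_0$.

For $s\ge s_0$ let $\phi=(\tilde u-v-s)_+$, $S=\{\phi>0\}\subset B_{1-t}$, and $k_S=\operatorname{ess\,sup}_Sk$. Testing the equation for $\tilde u$ with $\phi$ gives $\int_Sk|D\tilde u|^P\le C\int_Sk|Dv|^P\le Ck_St^{-C}$. Testing both equations then gives
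\[
\int_S\big(A_0(x,D\tilde u)-A_0(x,Dv)\big)\cdot D\phi\le C\tau k_St^{-C}.
\]
By \eqref{mono} and the Poincar\'e inequality, $\int_U\phi\le C\tau^ct^{-C}$ on a half-ball $U$ where $k\ge k_S$. This is at most $t^{n+1}$ if $t$ is a sufficiently small power of $\tau$.

With $s=s_0$ we obtain $\tilde u-v\le s_1:=s_0+Ct^\sigma$ on the side with the larger $k$. With $s=s_1$ the set $S$ lies on the other side, so the same argument applies there. The lower bound is symmetric, and the first claim is proved.

Now center the coordinates at an interface point, with tangent plane $\Pi$. By what we have shown, Lemma \ref{iter} applies with $\eta_i=Cr_i^cG(r_i)$. If $r_0$ is small, induction gives $G(r_J)\le2C_*G(r_0)$ for all $J$. The interior gradient estimate completes the proof.
\end{proof}

\section{The case when two interfaces are close}\label{sec4}

Consider a bounded solution $u$ in $B_4$ for a law equal to $k_1|\xi|^{q-2}\xi$ above a $C^{1,\beta}$ graph $x_n=g_1(x')$, to $k_2|\xi|^{q-2}\xi$ below a $C^{1,\beta}$ graph $x_n=g_2(x')$, and to $\lambda|\xi|^{p-2}\xi$ in the open gap $\cN$ between them. Here $K^{-1}\le k_i\le K$. For $\tau\le1/10$, we call $u$ a \emph{$\tau$-solution} if, for some $\theta$,
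\[
\|g_i\|_{C^1(B_4')}\le\tau,\qquad0<g_1-g_2\le\theta,\qquad\theta\max\{\lambda,\lambda^{-1/(p-1)}\}\le\tau.
\]
Such a function is locally Lipschitz by Proposition \ref{lip}. Let $d\mu=\lambda\,dx$ in $\cN$ and $d\mu=dx$ elsewhere. Then $\mu(\cN)\le C\tau$. For $f\ge0$, H\"older's inequality gives
\begin{equation}\label{thin}
\int_\cN f\,dx\le C\tau^{1-\frac1p}\|f\|_{L^p(\cN,\mu)},\qquad\int_\cN f^{p-1}d\mu\le C\tau^{\frac1p}\|f\|^{p-1}_{L^p(\cN,\mu)}.
\end{equation}
The next two lemmas adapt De Giorgi's lemma and Moser's logarithmic estimate to this setting.

\begin{lemma}\label{DG}
There is $c_0>0$ such that if a $\tau$-solution satisfies $u\le1$ in $B_1$ and $\mu(B_1\cap\{u>0\})\le c_0$, then $u\le1/2$ in $B_{1/2}$.
\end{lemma}

\begin{proof}
Let $0\le w\le1$ be Lipschitz with compact support in $B_1$, and put $\cE=\int(|Dw|^P+\chi_{\{w>0\}})\,d\mu$. We claim that
\begin{equation}\label{sob}
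\mu(\{w=1\})\le C\cE^{1+\kappa}\quad\text{for some }\kappa>0.
\end{equation}
We may assume $\cE\le1$. By the Sobolev and trace inequalities in the inclusions, the sets $\{w=1\}\setminus\cN$ and $\{x':w(x',g_1(x'))\ge1/2\}$ have measure at most $C\cE^{1+\kappa}$. On any other vertical segment across $\cN$ that meets $\{w=1\}$, we have $\int|D_nw|^pdx_n\ge2^{-p}\theta^{1-p}$. Since $\lambda\theta\le1$,
\[
\mu(\{w=1\})\le C\cE^{1+\kappa}+C\theta^p\cE.
\]
On the other hand $\theta^{p-1}\le\lambda\le\theta^{-1}$, so the Sobolev inequality in $W_0^{1,1}(B_1)$ gives
\[
\mu(\{w=1\})\le C\theta^{-1}(\theta^{1-p}\cE)^{\frac n{n-1}}\le C\theta^{-2p}\cE^{\frac n{n-1}}.
\]
We use the first bound if $\theta^{2p}\le\cE^{1/(2n-2)}$ and the second otherwise. This proves \eqref{sob} with a smaller $\kappa$.

Let $t_i=(1-2^{-i})/2$ and $Y_i=\mu(B_{(1+2^{-i})/2}\cap\{u>t_i\})$. We apply \eqref{sob} to a cutoff of $\min\{1,2^{i+2}(u-t_i)_+\}$ and use \eqref{cacc}. This gives $Y_{i+1}\le C^{i+1}Y_i^{1+\kappa}$, so $Y_i\to0$ if $Y_0$ is small.
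\end{proof}

\begin{lemma}\label{log}
Let $u$ be a $\tau$-solution, let $\zeta$ be a cutoff function in $B_2$ with $|D\zeta|\le10$, and let $\iota\in(0,1/4)$. Put
\[
Z=\log(\iota+\min\{u_+,1\}),\qquad\Phi=\liminf_{a\downarrow0}\frac1a\int_{\{0<u<a\}}\zeta^{p+q}|Du|^Pd\mu.
\]
If $\tau+\Phi$ is sufficiently small depending on $\iota$, then
\[
\int_{\{\zeta=1\}\setminus\cN}|DZ|^qdx+\int_{\{\zeta=1\}\cap\cN}|DZ|\,dx\le C,
\]
with $C$ independent of $\iota$.
\end{lemma}

\begin{proof}
Let $F(s)=((s+\iota)^{1-q}-(1+\iota)^{1-q})_+$. We test the equation with $\zeta^{p+q}F(u_+)\min\{1,u_+/a\}$, let $a\to0$, and use Young's inequality. Since $F^q|F'|^{1-q}\le C$ on $(0,1)$,
\begin{align*}
\int_{\{0<u<1\}}\zeta^{p+q}|F'(u)||Du|^Pd\mu&\le C\iota^{1-q}\Phi+C\int_{B_2\cap\{0<u<1\}}F^P|F'|^{1-P}d\mu\\
&\le C+C_\iota(\Phi+\tau).
\end{align*}
As $|F'(u)|=(q-1)(u+\iota)^{-q}$, this bounds the first integral. By \eqref{thin}, the second is at most $C_\iota\tau^{1-1/p}$.
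\end{proof}

\begin{lemma}\label{cost}
There are $\tau_0,\iota,c_1\in(0,1/10)$ such that every $\tau_0$-solution has the following properties.
\begin{enumerate}
\item[(i)] If $\osc_{B_4}u\ge2$, then $\osc_{B_{1/2}}u\le\osc_{B_4}u-c_1$.
\item[(ii)] Let $q>n$ and $U=\{3/4<|x|<5/4\}$. If $u(y_1)\ge1$ and $u(y_2)\le\iota$ for some $y_1,y_2\in U\setminus\cN$, then
\[
\liminf_{a\downarrow0}\frac1a\int_{(B_2\setminus B_{1/2})\cap\{0<u<a\}}|Du|^Pd\mu\ge c_1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We replace $u$ by $u-\inf u$ or $\sup u-u$, plus an arbitrarily small constant, so that $u>0$ in $B_4$ and $u\ge1$ on at least half of $B_1$. Lemma \ref{log} applies with $\zeta=1$ on $B_1$ and $\Phi=0$. Since $Z\ge0$ on half of $B_1$, the Poincar\'e inequality gives $|B_1\cap\{u<\iota\}|\le C/|\log2\iota|$. The function $1-u/\iota$ is a $C_\iota\tau_0$-solution. If $\iota$ and then $\tau_0$ are small, Lemma \ref{DG} applies to it and yields $u\ge\iota/2$ in $B_{1/2}$.

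(ii) Take $\zeta=1$ on $U$, with support in $B_2\setminus B_{1/2}$. If the claim fails and $\tau_0+c_1$ is small, Lemma \ref{log} applies. The two components of $U\setminus\overline\cN$ are uniformly Lipschitz, so $\osc Z\le C$ on each of them by Morrey's inequality. By Fubini's theorem, $Z$ varies by at most $C$ along some vertical segment in $U$ that crosses $\cN$. Hence $|\log2\iota|\le Z(y_1)-Z(y_2)\le C$, which is false for small $\iota$.
\end{proof}

\begin{lemma}\label{approx}
If $u$ is a $\tau$-solution with $\tau$ small and $\osc_{B_4}u\le1$, then $|u-v|\le C\tau^c$ in $B_1$ for some flat solution $v$.
\end{lemma}

\begin{proof}
Let $y\in\Pi\cap B_2$, $\rho_i=8^{-i}$, and $H_i=(1-c_1/4)^i$. The function $4u(y+\rho_ix/4)/H_i$ is a $C\tau\rho_i^{-C}$-solution. Suppose that $C\tau\rho_i^{-C}\le\tau_0$ and $\osc_{B_{\rho_i}(y)}u\le H_i$. Either this oscillation is at most $H_i/2$, or Lemma \ref{cost}(i) applies. In both cases $\osc_{B_{\rho_{i+1}}(y)}u\le H_{i+1}$. By induction and the interior estimates,
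\[
|u(x)-u(y)|\le C(|x-y|+\tau^c)^{4\sigma}\quad\text{for }x,y\in B_2.
\]

Let $t\ge\tau^c$. Take $v$ from Lemma \ref{repl} for the law $A_0$ equal to $k_1|\xi|^{q-2}\xi$ above $\Pi$ and $k_2|\xi|^{q-2}\xi$ below it. The law $A$ of $u$ equals $A_0$ outside the slab $V=\{|x_n|\le\tau\}$. By \eqref{cacc}, $\int_{B_1}|Du|^Pd\mu\le C$. So \eqref{thin} and H\"older's inequality give
\[
\int_{B_1\cap V}\big(|Du|+|A(x,Du)|\big)\le C\tau^c.
\]
We test both equations with $\phi=(u-v-s_0)_+$ and drop the nonnegative terms $A(x,Du)\cdot Du$ and $A_0(x,Dv)\cdot Dv$ in $V$. This yields
\[
\int_{B_1\setminus V}\big(A_0(x,Du)-A_0(x,Dv)\big)\cdot D\phi\le C\tau^ct^{-C}.
\]
Using \eqref{mono} outside $V$ and the preceding bound in $V$, we get $\int_{B_1}\phi\le C\int_{B_1}|D\phi|\le C\tau^ct^{-C}$. This is at most $t^{n+1}$ if $t$ is a sufficiently small power of $\tau$. Lemma \ref{repl} gives $u-v\le Ct^\sigma$, and the lower bound is symmetric.
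\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Fix $x_0\in\Gamma_+\cap B_{3/4}$ and let $\delta_0=\delta(x_0')$. We will show that
\begin{equation}\label{goal}
\osc_{B_r(x_0)}u\le C(r+\delta_0)\quad\text{for }0<r\le1/4.
\end{equation}
Let $O$ map $\Pi$ to the tangent plane of $\Gamma_+$ at $x_0$. Since $\delta\ge0$, Taylor's formula gives $|D\delta(x_0')|\le C(\delta_0/r+r^\beta)$. So if this quantity is small, the interfaces after the rescaling \eqref{scale} are graphs with
\begin{equation}\label{slab}
\|g_i\|_{C^1(B_4')}\le C(\delta_0/r+r^\beta).
\end{equation}
By \eqref{H2}, $g_1-g_2\le C(\delta_0/r+r^\gamma)$. Also $\lambda=G^{p-q}$, so that $\max\{\lambda,\lambda^{-1/(p-1)}\}=G^m$ for $G\ge1$. Thus for $G\ge1$ the function \eqref{scale} is a $\tau$-solution with
\begin{equation}\label{tau}
\tau=\tau(r,G):=C_2\big[(\delta_0/r+r^\gamma)G^m+r^\beta\big],
\end{equation}
provided that this number is at most $1/10$.

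\emph{Step 1. One good scale suffices.} We claim that there is $\eta_*>0$, independent of $M$, such that if
\begin{equation}\label{good}
r_0\le\eta_*,\qquad G_0\ge1,\qquad r_0^\gamma G_0^m\le\eta_*,\qquad\osc_{B_{r_0}(x_0)}u\le G_0r_0,
\end{equation}
then $\osc_{B_r(x_0)}u\le CG_0(r+\delta_0G_0^m)$ for all $r\le r_0$.

We use the notation of Lemma \ref{iter}, with balls centered at $x_0$, and set $\hat G=2C_*G_0$. Suppose that $G(r_i)\le\hat G$ and $\delta_0G_0^m\le\eta_*r_i$ for all $i<J$. Lemma \ref{approx}, applied to \eqref{scale} with $r=r_i/4$ and $G=4\hat G$, provides flat solutions with
\[
\eta_i\le CG_0\big(\delta_0G_0^m/r_i+r_i^\gamma G_0^m+r_i^\beta\big)^c.
\]
The three terms in parentheses are geometric sequences, each bounded by $\eta_*^\beta$. Hence $\sum_{i<J}\eta_i\le G_0$ for small $\eta_*$, and Lemma \ref{iter} gives $G(r_J)\le\hat G$. The induction continues until $r_J<\delta_0G_0^m/\eta_*$. The claim follows since the oscillation is monotone in $r$.

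It now suffices to verify \eqref{good} with $r_0\ge c$ and $G_0\le C$. Let $M_0=\min\{\eta_*,\eta_*^{1/\gamma}\}$. If $m=0$ or $M\le M_0$, we take $r_0=M_0$ and $G_0=\max\{1,M/M_0\}$.

\emph{Step 2. A good scale exists under \eqref{thr}.} Let $m>0$. Fix $\eta>0$ with $4^m\eta\le\eta_*$ and $3C_2\eta\le\tau_0$. With $\bar r$ small and $J$ large, both depending on $M$, put
\[
s_i=8^{-i}\bar r,\qquad G_i'=(\eta s_i^{-\gamma})^{1/m}\ge1,\qquad0\le i\le J.
\]
If $\delta_0>s_J^{1+\gamma}$, then \eqref{goal} is trivial. Otherwise $\tau(s_i,G_i')\le\tau_0$ by \eqref{tau}. If $\osc_{B_{s_i}(x_0)}u\le4s_iG_i'$ for some $i<J$, then \eqref{good} holds with $r_0=s_i$ and $G_0=4G_i'$. So suppose that
\begin{equation}\label{bad}
\osc_{B_{s_i}(x_0)}u>4s_iG_i'\quad\text{for all }i<J.
\end{equation}
By \eqref{thr}, one of the following two cases occurs.

\emph{Case 1: $m\le\gamma$.} Here $s_iG_i'\ge\eta^{1/m}$. By Lemma \ref{cost}(i),
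\[
\osc_{B_{4s_{i+1}}(x_0)}u\le\osc_{B_{4s_i}(x_0)}u-c_1\eta^{1/m}.
\]
Hence $Jc_1\eta^{1/m}\le M$, which is false for large $J$.

\emph{Case 2: $q>n$ and $m\le\gamma(q-1)/(n-1)$.} We may assume $u(x_0)=0$. Let $w$ be the function \eqref{scale} with $t=0$, $r=s_i$, and $G=G_i'$. By \eqref{bad} and the maximum principle, for a suitable sign there are points of $\partial B_1$ where $w\ge2$ and where $w\le0$.

These points can be moved out of the gap. Let $y\in\partial B_1\cap\cN$, and let $b$ be the supremum of $w$ on $B_{1/8}(y)\setminus\cN$. Then $(w-b)_+$ is $p$-subharmonic in $B_{1/8}(y)$ and bounded by $2M/s_i$. By \eqref{slab} it is supported in a slab of width $\vartheta=Cs_i^{\min\{\beta,\gamma\}}$. The local maximum principle shows that its supremum is halved whenever the radius decreases by $C\vartheta$. Thus
\[
w(y)\le b+CMs_i^{-1}2^{-c/\vartheta}<b+\iota
\]
if $\bar r$ is small. The same argument applies to $-w$.

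So the hypothesis of Lemma \ref{cost}(ii) holds. With $U_i=B_{2s_i}(x_0)\setminus B_{s_i/2}(x_0)$, scaling back gives
\[
\liminf_{a\downarrow0}\frac1a\int_{U_i\cap\{|u|<a\}}A(x,Du)\cdot Du\ge cs_i^{n-1}(G_i')^{q-1}\ge c\eta^{(q-1)/m}.
\]
The annuli $U_i$ are disjoint and lie in $B_{7/8}$. Let $\zeta$ be a cutoff function in $B_1$ equal to $1$ on $B_{7/8}$. Testing the equation with $\zeta\max\{-1,\min\{1,u/a\}\}$ and using \eqref{cacc}, we obtain
\[
\frac1a\int_{B_{7/8}\cap\{|u|<a\}}A(x,Du)\cdot Du\le\int|A(x,Du)||D\zeta|\le C(M).
\]
Hence $cJ\eta^{(q-1)/m}\le C(M)$, which is again false for large $J$. This proves \eqref{goal}.

\emph{Step 3. Conclusion.} Let $x\in B_{1/2}$. If $\dist(x,\Gamma_+)\ge c$, Proposition \ref{lip} applies in $B_c(x)$. Otherwise, for small $c$, the point $x_0\in\Gamma_+$ with $x_0'=x'$ lies in $B_{3/4}$. Put $\varrho=\delta(x')+|x-x_0|$. Since the graphs are $K$-Lipschitz, $B_{c\varrho}(x)$ meets at most one of them. By \eqref{goal}, the oscillation of $u$ on this ball is at most $C\varrho$. Proposition \ref{lip} now gives \eqref{main}. \qed

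\section{The case when the threshold is exceeded}\label{sec5}

Assume that \eqref{thr} fails. We can choose $s\in(0,1)$ with
\begin{equation}\label{s}
(1-s)m>\gamma,\qquad1-s<\begin{cases}(n-1)/(q-1)&\text{if }q>p,\\(n-1+\gamma)/(p-1)&\text{if }p>q.\end{cases}
\end{equation}
In the second case we used that $m(n-1)>\gamma(q-1)$ is equivalent to $m(n-1+\gamma)>\gamma(p-1)$. Let
\[
\omega=x_1/|x'|,\qquad h_0=|x'|^{1+\gamma}\omega^N,\qquad h=bh_0,
\]
where $b$ is any smooth positive radial function. We take $N=0$ if $q>p$, and a large even $N\ge1+\gamma$, fixed below, if $p>q$. Then $h\in C^{1,\min\{\gamma,1\}}_{\rm loc}$ and $h_0^{1/(1+\gamma)}$ is Lipschitz.

Let $\cD\subset\{x_n>0\}$ be a bounded $C^{1,\min\{\gamma,1\}}$ domain that is symmetric in $x_1$, coincides with $\{x_n>h\}$ in $B_2$, and satisfies $\overline\cD\cap\Pi\subset\{x_1=0\}$. Let $\cD_1=\cD+\varepsilon e_n/2$, let $\cD_2$ be its mirror image in $\Pi$, and let $\Omega$ be a large ball centered at $0$. After cutting off $h$ outside $B_2'$, \eqref{H1} and \eqref{H2} hold uniformly in $\varepsilon$. If $\gamma=1$, and $q>p$ or $n=2$, then $h_0=|x'|^2$ and $\cD$ can be a ball. We write $A^\varepsilon$ for the law and put $\Omega^+=\Omega\cap\{x_j>0\}$.

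\begin{lemma}\label{sub}
There are $R\in(0,1/2)$ and a continuous function $\Psi\ge0$ on $\overline{B_R}$, supported in $\Omega^+\cup\{0\}$, that is a subsolution for $A^0$ in $B_R\cap\{\Psi>0\}$ and satisfies
\[
\Psi\le C|x|^s,\qquad|D\Psi|\le C|x|^{-1-\gamma},\qquad\Psi(te_j)\ge t^s/2\quad(0<t<R).
\]
\end{lemma}

\begin{proof}
\emph{The case $q>p$.} Let $\psi=|x|^s+a|x|^{s-1}x_n$. By \eqref{s},
\[
\Delta_q^N|x|^s=s\big(n-1-(q-1)(1-s)\big)|x|^{s-2}>0.
\]
By homogeneity, $\Delta^N_q\psi>0$ for a small $a>0$. Define
\[
\Psi=\psi\ \text{ for }x_n\ge h,\qquad\Psi=\psi\,(2x_n^2/h^2-1)_+\ \text{ for }0<x_n<h,
\]
and $\Psi=0$ for $x_n\le0$. In the part of the gap where $\Psi>0$, with $y=x_n/h$,
\[
D^2\Psi=4\psi\,Dy\otimes Dy+O(|x|^{s-1}/h),\qquad|Dy|\ge1/h.
\]
Since $h\le C|x|^{1+\gamma}$, we get $\cM^-(D^2\Psi)>0$ there if $R$ is small. On $\{x_n=h\}$ the upward normal derivative of $\psi$ is $(a+o(1))|x|^{s-1}$. So the upward flux is at least $c|x|^{(s-1)(q-1)}$ from above and at most $C|x|^{(s-1-\gamma)(p-1)}$ from below. The former is larger near $0$, because $(1-s)(q-p)>\gamma(p-1)$.

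\emph{The case $p>q$.} Let $g$ be smooth on $[1/4,1]$ with $g'>0$, $g(1/4)<0$, and $g(1)=1$. In the cone $\{\omega\ge1/4\}\subset\bR^{n-1}$, the function $\psi=|x'|^sg(\omega)$ has nonvanishing gradient, and
\[
\Delta_p^N\psi+D\psi\cdot D\log h_0=|x'|^{s-2}\big(H(\omega)+N(1-\omega^2)g'(\omega)/\omega\big).
\]
Here $H$ is continuous and independent of the exponent $N$ in $h_0$, and
\[
H(1)=s\big(n-1+\gamma-(p-1)(1-s)\big)-(n-2)g'(1).
\]
(For $n=2$ only $\omega=1$ occurs.) By \eqref{s}, we can choose $g'(1)$ so small that $H(1)>0$. We then choose $N$ so large that the last factor above is at least some $2c_2>0$ on $[1/4,1]$.

Put $\chi=D\psi\cdot D\log h_0-c_2|x'|^{s-2}$. For small $\eta>0$ put $f(y)=2(1-y/\eta)^2-2$ and $y=(|x_n|-h)/|x'|$. For $\omega>1/4$, let $\Psi$ be the positive part of
\[
\psi+\tfrac12\chi\,(x_n^2-h^2)\ \text{ if }|x_n|\le h,\qquad\psi+|x'|^sf(y)\ \text{ if }0\le y\le\eta,
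\]
and let $\Psi=0$ elsewhere. For small $R$ these expressions are negative when $\omega=1/4$ or $y=\eta$, so $\Psi$ is continuous.

We check the inequalities in $\{\Psi>0\}$. In the gap,
\[
\Delta_p^N\Psi=\Delta^N_p\psi+\chi+O(|x'|^{s-2+\gamma})\ge(c_2-o(1))|x'|^{s-2}>0.
\]
In the inclusions,
\[
D^2\Psi=4\eta^{-2}|x'|^sDy\otimes Dy+O(\eta^{-1}|x'|^{s-2}),\qquad|Dy|\ge1/|x'|,
\]
so $\cM^-(D^2\Psi)>0$ for small $\eta$. On $\{x_n=h\}$, from the side of the gap,
\[
D\Psi\cdot(-Dh,1)=h\big(\chi-D\psi\cdot D\log h+\chi|Dh|^2\big)=-(c_2+o(1))h|x'|^{s-2}.
\]
So the upward flux is at most $-c|x'|^{(s-1)(p-1)+\gamma}$ from below and at least $-C|x'|^{(s-1)(q-1)}$ from above. The latter is larger near $0$, because $(1-s)(p-q)>\gamma$. The lower interface is symmetric.

In both cases, the stated bounds and the support property follow from the formulas.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
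By uniqueness $u$ is odd in $x_j$. Hence $u(0)=0$, and $u\ge0$ in $\Omega^+$ by comparison.

We claim that $u\to\infty$ on compact subsets of $\Omega^+$ as $T\to\infty$, uniformly for small $\varepsilon$. Near $\partial\Omega$, the function $u/T$ is bounded and $p$-harmonic, with boundary values $x_j$. So $u\ge cT$ at a fixed point of $\Omega^+$. The limiting inclusions do not touch in $\Omega^+$. Hence any compact subset is reached from this point by chains of balls, each meeting at most one interface, whose number and radii do not depend on $\varepsilon$. Along a chain we use Harnack's inequality within a phase and the rescaled Lemma \ref{cross} at an interface. Each step produces a lower bound that tends to infinity with the previous one, which proves the claim.

We can therefore fix $T_0$ so that $u\ge\Psi$ on $\partial B_R\cap\Omega^+$ for $T\ge T_0$. Fix such a $T$; constants may now depend on it. For small $t>0$ put $a=t^s/8$, and let $\phi=(\Psi-u-a)_+$ in $B_R\cap\Omega^+$, extended by zero. This Lipschitz function has compact support in $B_R\cap\{\Psi\ge a\}$, where $|D\Psi|\le Ct^{-C}$. By Lemma \ref{sub} and the equation for $u$,
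\[
\int\big(A^\varepsilon(x,D\Psi)-A^\varepsilon(x,Du)\big)\cdot D\phi\le\int\big(A^\varepsilon(x,D\Psi)-A^0(x,D\Psi)\big)\cdot D\phi\le Ct^{-C}\varepsilon^c.
\]
Here we used that the two laws differ on a set of measure $O(\varepsilon)$, and that $Du$ is bounded in $L^{\min\{p,q\}}$ by minimality. From \eqref{mono} and the Poincar\'e inequality, $\int\phi\le Ct^{-C}\varepsilon^c$.

By Lemma \ref{sub}, $\Psi\ge3a$ on a ball $B$ of radius $ct^{2+\gamma}$ centered at $te_j$. Take $t=\varepsilon^{\sigma_1}$ with $\sigma_1>0$ small and independent of $T$. Then $\int\phi<a|B|$ for small $\varepsilon$. So at some point of $B$ we have $\phi<a$, and hence $u>a$. Since $u(0)=0$,
\[
\|Du\|_{L^\infty(B_{1/2})}\ge\frac a{2t}=\frac1{16}\varepsilon^{-(1-s)\sigma_1}.
\]
The theorem follows with $\sigma=(1-s)\sigma_1/2$. \qed

\end{document}
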